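\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\mle}{\widehat\theta_{\mathrm{MLE}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
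\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the duality and risk formulae for Stein estimation of a spatial Poisson intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give elementary proofs of the two main results of Clausel, Coeurjolly and Lelong on Stein estimation for Poisson point processes: the duality relation for their Malliavin derivative, and the construction and mean squared error of their estimators. The first follows from the Mecke equation and the fundamental theorem of calculus, with no smoothness assumption on the boundary of the window. For the second, one explicit integral replaces their inductive construction in Bessel potential spaces.
\end{abstract}

\section{Introduction}

A homogeneous Poisson point process on $\R^d$ is determined by its intensity $\theta>0$; see \citet{LP} for background. If $N(W)$ points are observed in a window $W$ of volume $|W|$, the likelihood is maximal at $\mle=N(W)/|W|$. This estimator has no bias, and its mean squared error is $\theta/|W|$.

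The method of \citet{Stein} consists in adding a correction to such an estimator and computing the new risk by integration by parts. In the Poisson case, it requires a derivative $\nabla$ such that
\begin{equation}\label{eq:stein}
\E[\nabla F]=\E\big[F\,(N(W)-\theta|W|)\big].
\end{equation}
\citet{PR} carried out this programme on an interval, and \citet*{CCL}, hereafter CCL, did so in every dimension. The latter work has two main results. Its Theorem~3.2 is a duality relation for a closable derivative, and it implies~\eqref{eq:stein}. Its Proposition~4.3 states that corrections built from the $k$-th closest point to the origin belong to the domain of the closed derivative, and gives their risk. (All numbers refer to the arXiv version.)

Most of the work in CCL goes into approximation. A functional in their domain is a sequence of smooth functions $f_n$ on $W^n$ such that $f_{n+1}$ reduces to $f_n$ when one point lies on $\partial W$. CCL approximate each $f_n$ separately and then restore these relations by induction on $n$. This is done twice: with boundary layers for the duality relation, and with trace, extension and embedding theorems in Bessel potential spaces for the estimators. The two constructions fill their Appendices~B and~C. We are not aware of another proof of their results.

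We remove both inductions by using functionals for which a boundary point has no effect in the first place. For the duality relation, the classical exponential functionals suffice. For the estimators, let $Y$ be the squared distance from the origin to the $k$-th closest point, truncated at~$1$. Then
\begin{equation}\label{eq:layer}
Y=\int_0^1\one\Big(\sum_i\one(\|X_i\|^2<t)<k\Big)\dd t ,
\end{equation}
and we replace both indicators by a smooth step. The result satisfies all the boundary relations. Moreover, its gradient is \emph{equal} to that of $Y$ once the step is narrower than the gaps between the squared distances.

Section~\ref{sec:background} introduces the derivative. Section~\ref{sec:ipp} proves the duality relation, and Section~\ref{sec:stein} treats the estimators. Two details in the printed statements of CCL need correcting, as Remarks~\ref{rem:regular} and~\ref{rem:indicator} show by example. The appendices contain two complements, on which the main proofs do not depend. We use no result of CCL, and we do not revisit their numerical study.

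\section{Background and notation}\label{sec:background}

\subsection{Some notation}

The window $W\subset\R^d$ is a nonempty compact set, equal to the closure of its interior $O$, with $|\partial W|=0$. This covers the windows with $\cC^2$ boundary considered by CCL. A function is of class $\cC^1$ on $W^n$ if it is continuous on $W^n$ and has partial derivatives on $O^n$ which extend continuously to $W^n$. We write $\nabla_{x_i}$ for the gradient in the variable $x_i\in\R^d$, and $\dv$ for the divergence.

\subsection{Poisson point processes}

Let $\bX$ be a Poisson point process on $\R^d$ with intensity $\theta$, and let $\bX_W=\{X_1,\dots,X_N\}$, with $N=N(W)$, be its restriction to $W$. Thus $N$ is Poisson with mean $\theta|W|$ and, given $N$, the points are independent and uniform on $W$. In particular $\E[C^N]<\infty$ for all $C>0$, and almost surely no point lies on $\partial W$. The space $L^2(\Omega)$ consists of the square integrable functions of $\bX_W$.

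The Mecke equation \citep[Theorem~4.1]{LP} states that
\begin{equation}\label{eq:mecke}
\E\sum_{u\in\bX_W}h(\bX_W\setminus\{u\},u)=\theta\,\E\int_W h(\bX_W,u)\dd u .
\end{equation}
We only need it for measurable $h$ such that $|h(\bx,u)|\le C^{n+1}$ when $\bx$ has $n$ points. In that case it is immediate, since both sides equal the absolutely convergent series $e^{-\theta|W|}\sum_{n\ge0}\frac{\theta^{n+1}}{n!}\int_{W^{n+1}}h$.

\subsection{Poisson functionals and Malliavin derivative}

Fix $m\ge1$ and a bounded measurable weight $\pi:W^2\to\R^{d\times m}$ such that $\pi(\cdot,x)$ is $\cC^1$ on $W$ for almost every $x$. CCL use both vector weights ($m=1$) and scalar weights ($m=d$, with $\pi$ a multiple of the identity matrix), and this notation covers the two cases.

The set $\dom(D^\pi)$ consists of the functionals $F=f_N(X_1,\dots,X_N)$, where $f_0\in\R$ and each $f_n$ is a symmetric $\cC^1$ function on $W^n$, such that for some $C>0$
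\begin{align}
\|f_n\|_\infty+\sum_{i=1}^n\|\nabla_{x_i}f_n\|_\infty&\le C^n &&(n\ge1),\label{eq:growth}\\
f_{n+1}(x_1,\dots,x_n,u)&=f_n(x_1,\dots,x_n) &&(n\ge0,\ u\in\partial W).\label{eq:compat}
\end{align}
Being continuous, the functions $f_n$ are determined by $F$. We omit the index $n$ when it is clear. The derivative of $F$ is the element of $\cH=L^2(\Omega,L^2(W,\R^m))$ given by
\[
D^\pi_xF=-\sum_{i=1}^N\pi(X_i,x)^\top\,\nabla_{x_i}f(X_1,\dots,X_N),\qquad x\in W .
\]
By the ordinary product rule, $\dom(D^\pi)$ is an algebra and $D^\pi(FG)=F\,D^\pi G+G\,D^\pi F$.

\begin{lemma}\label{lem:dense}
$\dom(D^\pi)$ is a dense subspace of $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be smooth with compact support in $O$. Then $\exp(-\sum_ig(X_i))$ satisfies~\eqref{eq:growth} and~\eqref{eq:compat}. These functionals span an algebra of bounded random variables which contains the constants. By the functional monotone class theorem, such an algebra is dense in the $L^2$ space of the $\sigma$-field that it generates. The indicator of any open set $U\subset O$ is a pointwise limit of functions $g$, so $N(U)$ is measurable for this $\sigma$-field. These counts generate the $\sigma$-field of $\bX\cap O$, and $\bX\cap O=\bX_W$ almost surely.
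\end{proof}

\section{Integration by parts formula}\label{sec:ipp}

\subsection{Duality formula}

By Lemma~\ref{lem:dense}, $D^\pi$ has an adjoint $\delta^\pi$. A field $V\in\cH$ belongs to $\dom(\delta^\pi)$, with $\delta^\pi(V)=Z\in L^2(\Omega)$, if $\langle D^\pi F,V\rangle_\cH=\E[FZ]$ for all $F\in\dom(D^\pi)$. This condition is preserved by limits in $(V,Z)$, so $\delta^\pi$ is closed.

Recall that $D^\pi$ is closable if $F_\ell\to0$ in $L^2(\Omega)$ and $D^\pi F_\ell\to U$ in $\cH$ imply $U=0$. The closure of its graph is then the graph of an operator $\overline D{}^\pi$. For a deterministic field $V\in L^2(W,\R^m)$, put
\[
\cV^\pi(u)=\int_W\pi(u,x)V(x)\dd x ,
\]
and call $V$ \emph{regular} if $\cV^\pi$ is $\cC^1$ on $W$.

\begin{theorem}[Duality relation]\label{thm:duality}
The operator $D^\pi$ is closable, its adjoint $\delta^\pi$ is closed and densely defined, and
\begin{equation}\label{eq:duality}
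\E\int_W\overline D{}^\pi_xF\cdot V(x)\dd x=\E[F\,\delta^\pi(V)],\qquad F\in\dom(\overline D{}^\pi),\ V\in\dom(\delta^\pi).
\end{equation}
Every regular field $V$ belongs to $\dom(\delta^\pi)$, and
\begin{equation}\label{eq:delta}
\delta^\pi(V)=\sum_{u\in\bX_W}\dv\cV^\pi(u)-\theta\int_W\dv\cV^\pi(u)\dd u .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the basic identity.} Let $V$ be regular, write $v=\cV^\pi$, and let $S$ be the right-hand side of~\eqref{eq:delta}. For $F\in\dom(D^\pi)$, set
\[
\nabla^{\pi,V}F=\int_WD^\pi_xF\cdot V(x)\dd x=-\sum_{i=1}^N\nabla_{x_i}f(X_1,\dots,X_N)\cdot v(X_i).
\]
With $h(\bx,u)=\dv_u\{f(\bx,u)v(u)\}$, the symmetry of $f$ gives
\[
FS-\nabla^{\pi,V}F=\sum_{u\in\bX_W}h(\bX_W\setminus\{u\},u)-\theta F\int_W\dv v(u)\dd u .
\]
Hence, by~\eqref{eq:mecke},
\[
\E\big[FS-\nabla^{\pi,V}F\big]=\theta\,\E\int_W\dv w(u)\dd u,\qquad w(u)=\big(f(\bX_W,u)-f(\bX_W)\big)v(u).
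\]
The field $w$ is $\cC^1$ and vanishes on $\partial W$ by~\eqref{eq:compat}. A line parallel to the $j$-th axis meets $O$ in at most countably many disjoint intervals with endpoints on $\partial W$. The bounded function $\partial_jw_j$ has integral zero on each of them. By Fubini's theorem $\int_W\dv w=0$, so $\E[\nabla^{\pi,V}F]=\E[FS]$.

\medskip
\noindent\emph{Step 2: the adjoint and the closure.} Applied to a product of two elements $F,G$ of $\dom(D^\pi)$, Step~1 reads
\[
\langle D^\pi F,GV\rangle_\cH=\E\big[F\,(GS-\nabla^{\pi,V}G)\big].
\]
The factor in parentheses is in $L^2(\Omega)$ by~\eqref{eq:growth}. Thus $GV\in\dom(\delta^\pi)$, and $G=1$ gives~\eqref{eq:delta}.

Let $M(x)$ be the $\cC^1$ norm of $\pi(\cdot,x)$, which is measurable and almost everywhere finite. Any $V\in L^2(W,\R^m)$ is the limit of the fields $V\one(M\le j)$, and these are regular by differentiation under the integral sign. Together with Lemma~\ref{lem:dense}, this shows that the products $GV$ above span a dense subspace of $\cH$. So $\delta^\pi$ is densely defined.

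If $F_\ell\to0$ and $D^\pi F_\ell\to U$, then $\langle U,V\rangle_\cH=\lim_\ell\E[F_\ell\,\delta^\pi(V)]=0$ for every $V\in\dom(\delta^\pi)$, whence $U=0$. Finally, \eqref{eq:duality} holds for $F\in\dom(D^\pi)$ by the definition of $\delta^\pi$, and it passes to the closure by continuity.
\end{proof}

\begin{remark}\label{rem:regular}
If $M$ is integrable, as it is for the weights used in CCL's application, every bounded $V$ is regular. CCL assert this regularity for all weights, but without some such condition~\eqref{eq:delta} may have no meaning. Indeed, take $W=[0,1]$, $V=1$ and $\pi(u,x)=\cos(13^ju)$ for $2^{-j}<x\le2^{1-j}$. Then $\cV^\pi(u)=\sum_{j\ge1}2^{-j}\cos(13^ju)$ is a nowhere differentiable Weierstrass function. Closability and~\eqref{eq:duality} have been proved above with no condition on $M$.
\end{remark}

\subsection{A specific choice for $\pi$ and $V$}\label{sec:choice}

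Following CCL, choose bounded functions $V_1,\dots,V_d$ which are orthonormal in $L^2(W,\R)$, and set
\[
V=d^{-1/2}(V_1,\dots,V_d)^\top,\qquad \pi(u,x)=(u\cdot V(x))\,I_d .
\]
Since $\int_WVV^\top=I_d/d$, we have $\cV^\pi(u)=u/d$, and so $\delta^\pi(V)=N-\theta|W|$. For this choice, write $\overline D=\overline D{}^\pi$ and $\nabla F=\int_W\overline D_xF\cdot V(x)\dd x$. Theorem~\ref{thm:duality} then gives~\eqref{eq:stein} for every $F\in\dom(\overline D)$.

\subsection{Comparison with earlier arguments}

Step~2 follows the standard route to closability, also taken by CCL, who relate their proof to \citet[Proposition~4.1]{PT}. The density of exponential functionals is classical too; see \citet[Chapter~18]{LP}. Observing that they satisfy~\eqref{eq:compat} is enough to replace Appendix~C.1 of CCL.

For Step~1, CCL apply the trace theorem to each term of a series and sum the boundary terms. We subtract $f(\bX_W)$ before integrating, so no surface integral occurs. Campbell-type formulae have been combined with ordinary integration by parts by \citet{BD} and \citet[Proposition~3.1]{CM}. For compactly supported vector fields, the identity of Step~1 is that of \citet{AKR}. Condition~\eqref{eq:compat} also appears in the Sobolev spaces of \citet[Section~3.2]{GGMN}.

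\section{Stein estimator}\label{sec:stein}

\subsection{Main result}

From now on, $W$ is the closed unit ball, and $\pi$ and $V$ are those of Section~\ref{sec:choice}. Fix $k\ge1$, let $X_{(k)}$ be the $k$-th closest point of $\bX$ to the origin, and put
\[
Y=\min(\|X_{(k)}\|^2,1).
\]
This is a function of $\bX_W$, and $\{Y<1\}=\{N\ge k\}$ almost surely.

\begin{proposition}\label{prop:risk}
Let $\varphi\in\cC^2([0,1])$ be positive, with $\varphi'(1)=0$, and let $F_k=\varphi(Y)^2$. Then $\log F_k$ and $\zeta_k=\nabla\log F_k$ belong to $\dom(\overline D)$. With $\cG(t)=-t(\varphi'(t)+t\varphi''(t))/\varphi(t)$, the estimator $\widehat\theta_k=\mle+\zeta_k/|W|$ satisfies
\begin{align}
\widehat\theta_k&=\mle-\frac4{d|W|}\,\frac{Y\varphi'(Y)}{\varphi(Y)},\label{eq:est}\\
\MSE(\widehat\theta_k)&=\MSE(\mle)-\frac{16}{d^2|W|^2}\,\E\big[\cG(Y)\one(Y<1)\big],\label{eq:mse}\\
\mathrm{Gain}(\widehat\theta_k)&:=1-\frac{\MSE(\widehat\theta_k)}{\MSE(\mle)}=\frac{16}{\theta d^2|W|}\,\E\big[\cG(Y)\one(Y<1)\big].\label{eq:gain}
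\end{align}
\end{proposition}

The functional $Y$ fails to be differentiable where two points tie for rank $k$. The following chain rule, proved in Section~\ref{sec:smooth}, deals with this difficulty.

\begin{lemma}\label{lem:chain}
If $\Psi\in\cC^1([0,1])$, then $\Psi(Y)\in\dom(\overline D)$ and
\begin{equation}\label{eq:chain}
\overline D_x\Psi(Y)=-2\,\one(Y<1)\,\Psi'(Y)\,\pi(X_{(k)},x)^\top X_{(k)} .
\end{equation}
Consequently, $\nabla\Psi(Y)=-\frac2d\,\one(Y<1)\,Y\Psi'(Y)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:risk}]
The function $q(t)=t\varphi'(t)/\varphi(t)$ is $\cC^1$, with $q(1)=0$ and $q(t)^2+tq'(t)=-\cG(t)$. Lemma~\ref{lem:chain} with $\Psi=2\log\varphi$ shows that $\log F_k\in\dom(\overline D)$ and $\zeta_k=-\frac4dq(Y)$, which is~\eqref{eq:est}. With $\Psi=q$, it shows that $\zeta_k\in\dom(\overline D)$ and $\nabla\zeta_k=\frac8{d^2}\one(Y<1)Yq'(Y)$. Expanding the square and using~\eqref{eq:stein}, we obtain
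\begin{align*}
|W|^2\big(\MSE(\widehat\theta_k)-\MSE(\mle)\big)
&=\E\big[\zeta_k^2+2\zeta_k(N-\theta|W|)\big]=\E\big[\zeta_k^2+2\nabla\zeta_k\big]\\
&=\frac{16}{d^2}\,\E\big[\big(q(Y)^2+Yq'(Y)\big)\one(Y<1)\big].
\end{align*}
This is~\eqref{eq:mse}. Division by $\MSE(\mle)=\theta/|W|$ gives~\eqref{eq:gain}.
\end{proof}

\begin{remark}\label{rem:indicator}
The indicator in~\eqref{eq:mse} and~\eqref{eq:gain} is present in the last display of CCL's proof, but missing from their statement. The two expectations differ by $\cG(1)\P(N<k)$, so they agree exactly when $\varphi''(1)=0$. In general the indicator is necessary. For $\varphi(t)=\exp(-(1-t)^2)$ we have $\cG(1)=2$, and the formula without it would give a negative mean squared error for small $\theta$.
\end{remark}

\subsection{Smoothing the $k$-th closest distance}\label{sec:smooth}

Smooth versions of order statistics are used in other fields. The closest to ours that we know is that of \citet[Section~3]{BBS}, defined implicitly as a quantile of a sigmoid-smoothed empirical distribution function. We also smooth the counting function, but with a one-sided step, and we insert it into~\eqref{eq:layer}. The one-sided step is what ensures~\eqref{eq:compat}.

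\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\eps>0$, $n\ge0$ and $s_1,\dots,s_n\in[0,1]$, define
\[
c_\eps(t)=\sum_{i=1}^n\chi\Big(\frac{t-s_i}\eps\Big),\qquad
y_\eps(s_1,\dots,s_n)=\int_0^1\chi\big(k-c_\eps(t)\big)\dd t ,
\]
and let $Y_\eps=y_\eps(\|X_1\|^2,\dots,\|X_N\|^2)$.

\medskip
\noindent\emph{Step 1: $\Psi(Y_\eps)$ belongs to $\dom(D^\pi)$.} The function $y_\eps$ is smooth and symmetric, with values in $[0,1]$. A variable $s_i=1$ contributes nothing to $c_\eps$ on $[0,1]$, which gives~\eqref{eq:compat}. Since $\chi'\ge0$ has integral one,
\begin{equation}\label{eq:partial}
\partial_iy_\eps=\int_0^1\chi'\big(k-c_\eps(t)\big)\,\frac1\eps\,\chi'\Big(\frac{t-s_i}\eps\Big)\dd t\ \in\ \big[0,\|\chi'\|_\infty\big],
\end{equation}
which gives~\eqref{eq:growth}. The ordinary chain rule yields
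\begin{equation}\label{eq:Deps}
D^\pi_x\Psi(Y_\eps)=-2\,\Psi'(Y_\eps)\sum_{i=1}^N(\partial_iy_\eps)\,\pi(X_i,x)^\top X_i ,
\end{equation}
and this is bounded by a constant times $N$, uniformly in $\eps$ and $x$.

\medskip
\noindent\emph{Step 2: the limit $\eps\to0$.} Almost surely, the points can be labelled so that the numbers $s_i=\|X_i\|^2$ satisfy $s_1<\dots<s_N<s_{N+1}:=1$. For $t\in[0,1]$, we have $c_\eps(t)\le k-1$ if $t\le Y$, and $c_\eps(t)\ge k$ if $t\ge Y+\eps$. Therefore $Y\le Y_\eps\le Y+\eps$.

Now let $\eps$ be smaller than all the gaps $s_{i+1}-s_i$. The integrand in~\eqref{eq:partial} vanishes outside $[s_i,s_i+\eps]\subset[0,1]$, and on this interval $c_\eps(t)=i-1+\chi((t-s_i)/\eps)$. The substitution $r=c_\eps(t)$ gives
\[
\partial_iy_\eps=\int_{i-1}^i\chi'(k-r)\dd r=\chi(k-i+1)-\chi(k-i)=\one(i=k).
\]
Thus, almost surely, $\Psi(Y_\eps)$ tends to $\Psi(Y)$ and~\eqref{eq:Deps} tends to the right-hand side of~\eqref{eq:chain} for every $x$. By dominated convergence, these limits hold in $L^2(\Omega)$ and in $\cH$ respectively. This proves that $\Psi(Y)\in\dom(\overline D)$ and that~\eqref{eq:chain} holds. Integrating~\eqref{eq:chain} against $V$ and using $\cV^\pi(u)=u/d$ gives the formula for $\nabla\Psi(Y)$.
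\end{proof}

\appendix

\section{Lemma~\ref{lem:chain} for Sobolev functions}

CCL state their chain rule (Lemma~4.4) for $\Psi\in H^1([0,1])$. This version follows from ours by continuity. Let $R_\Psi$ denote the right-hand side of~\eqref{eq:chain}. Bounding the contribution of $X_{(k)}$ by a sum over all the points, we get, with $C$ independent of $\Psi$,
\[
\|R_\Psi\|_\cH^2\le C\,\E\sum_{i=1}^N\|X_i\|^2\,\Psi'(\|X_i\|^2)^2
=\frac{Cd\,\theta|W|}2\int_0^1t^{d/2}\,\Psi'(t)^2\dd t .
\]
Choose continuous functions $g_\ell\to\Psi'$ in $L^2([0,1])$ and set $\Psi_\ell(t)=\Psi(0)+\int_0^tg_\ell$. Then $\Psi_\ell\to\Psi$ uniformly, and the bound applied to $\Psi_\ell-\Psi$ shows that $\overline D\Psi_\ell(Y)=R_{\Psi_\ell}\to R_\Psi$ in $\cH$. Since $\overline D$ is closed, Lemma~\ref{lem:chain} holds for $\Psi$.

\section{A direct computation of the risk}

If the estimator is defined by~\eqref{eq:est}, its risk can be found without any operator, which gives an independent check of~\eqref{eq:mse}. The computation is the classical integration by parts for the Gamma law; see \citet{Hudson}.

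Let $\lambda=\theta|W|$. The numbers $\lambda\|u\|^d$, $u\in\bX$, form a Poisson process of rate one on $(0,\infty)$. Its $k$-th point $T$ has density $p(\tau)=\tau^{k-1}e^{-\tau}/(k-1)!$, and $(\tau p(\tau))'=(k-\tau)p(\tau)$. Given $T=\tau<\lambda$, the variable $N-k$ is Poisson with mean $\lambda-\tau$, so $N-\lambda$ has conditional mean $k-\tau$. Furthermore, $\zeta_k=z(T)\one(T<\lambda)$, where $z(\tau)=-\frac4dq((\tau/\lambda)^{2/d})$ vanishes at $\lambda$. Hence
\begin{align*}
\E[\zeta_k(N-\lambda)]&=\int_0^\lambda z(\tau)\,(\tau p(\tau))'\dd\tau=-\int_0^\lambda\tau z'(\tau)\,p(\tau)\dd\tau\\
&=\frac8{d^2}\,\E\big[Yq'(Y)\one(Y<1)\big].
\end{align*}
This is the cross term found in the proof of Proposition~\ref{prop:risk}.

\end{document}
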